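\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assu}{Assumption}
\renewcommand{\theassu}{\Alph{assu}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\bR}{\bar R}
\newcommand{\bZ}{\bar Z}

\begin{document}
\title{A law of large numbers for branching Markov processes\\ from first moments alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a branching population in which each individual carries a Markovian trait that governs its reproduction. Marguet studied the empirical distribution of its ancestral trajectories in $\mathbb L_2$, under drift and minorization conditions on the spine and under second moment assumptions. We prove that in a constant or periodic environment the conditions on the spine suffice, and that the convergence is almost sure. Not even an $L\log L$ condition is needed. In an arbitrary environment, we replace the second moments by a Lindeberg condition at exponential scale. The convergence takes place on the event where the population has the same growth rate as its mean. Counterexamples show that this event, the exponential scale and the geometric rate of ergodicity cannot be dispensed with.
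\end{abstract}

\paragraph*{A.M.S classification:} 60J80, 60F15, 60F25, 60J85.

\section{Introduction}
This article concerns the long time behavior of a branching population structured by a Markovian trait. We look for conditions under which its empirical measure becomes deterministic. In particular, we ask whether the ergodicity of a typical ancestral lineage, which is a property of first moments, is enough by itself.

With finitely many types, finite means suffice for the almost sure convergence of the proportions of types \cite{KLPP}. Nerman \cite{N} proved a ratio theorem without $L\log L$ condition for Crump--Mode--Jagers processes whose mean reproduction measure has a finite Laplace transform somewhere below the Malthusian parameter. Hering \cite{H} removed this moment condition for a class of branching diffusions. On general trait spaces, the results known to us ask for more. Asmussen and Hering \cite{AH} use the uniform convergence of the first moment semigroup and an $L\log L$ condition. Bansaye, Berah and Cloez \cite{BBC} only need convergence in a weighted total variation norm, but they reinforce the $L\log L$ condition. For countably many types, Andr\'e and Duchamps \cite{AD} characterize the non-degeneracy of the additive martingale, and obtain almost sure convergence under additional variance or entropy conditions. These three works identify the proportions of types only when the martingale has a positive limit. In varying environment, Bansaye \cite{B}, following Athreya and Kang \cite{AK}, proves a strong law on an event of geometric growth, when the spine is uniformly ergodic and a single integrable law dominates all offspring numbers. Other results in varying environment use second moments \cite{B,L}.

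Our starting point is the article of Marguet \cite{M}, which allows both a time-dependent dynamic and a non-uniformly ergodic spine. We refer to its arXiv version and number its assumptions in order of appearance. Assumptions 1--3 serve to construct the processes, Assumption 4 consists of a drift and a minorization condition, and Assumptions 5 and 6 are second moment bounds. Let $\V_t$ be the population at time $t$, let $N_t$ be its size and $m_t=\E N_t$. The empirical distribution of ancestral trajectories is
\[
L_{t,T}(F)=\frac1{N_{t+T}}\sum_{u\in\V_{t+T}}F(X^u_{t+s},\,s\le T).
\]
Under Assumptions 1--6, \cite[Corollary 3.4]{M} states that
\begin{equation}\label{lln}
L_{t,T}(F)-P_{0,t,T}F(x_1)\xrightarrow[t\to\infty]{}0
\end{equation}
in $\mathbb L_2$, where $P_{0,t,T}F(x_1)$ is the corresponding expectation for the spine started at an arbitrary trait $x_1$. We study \eqref{lln} on the event
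\begin{equation}\label{defS}
\SSS=\Big\{\lim_{n\to\infty}\frac1n\log\frac{N_n}{m_n}=0\Big\},
\end{equation}
on which $N_n/m_n$ may well tend to zero. Our results are the following.
\begin{itemize}
\item In a constant or periodic environment, Assumptions 5 and 6 can be deleted and \eqref{lln} holds almost surely on $\SSS$ (Theorem \ref{th:per}). The underlying discrete-time result removes the moment hypothesis from the strong law of \cite{BBC} (Theorem \ref{th:disc}).
\item In an arbitrary environment, they can be replaced by a Lindeberg condition, which is automatic in the periodic case (Theorem \ref{th:gen}). Under Assumption 5, the convergence is also almost sure where the additive martingale has a positive limit.
\item These statements are sharp in four respects (Section \ref{sec:ex}). In particular, \eqref{lln} can fail outside $\SSS$ even under Assumptions 1--6, so that \cite[Corollary 3.4]{M} has to be restricted. It can also fail on $\SSS$ when the spine mixes at a subgeometric rate, however close to geometric.
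\end{itemize}
For countably many types, we also show that no rate of ergodicity is needed where the martingale has a positive limit. This answers a question of \cite{AD}. Our results are qualitative: we do not improve the rate obtained in \cite[Theorem 3.3]{M} under second moments.

The main idea is to normalize the population by a discounted running maximum of itself, rather than by its mean. Truncation at the current size of the population comes from \cite{AH,AK,KLPP}, and counting by random characteristics from \cite{N}.

\paragraph*{Outline.} Section \ref{sec:model} presents the model. In Section \ref{sec:asymp}, we derive the ergodicity of the first moment semigroup, state the laws of large numbers and prove them. Section \ref{sec:ex} contains the counterexamples.

\paragraph*{Notation.} For $u\in\V_t$ and $s\le t$, $X_s^u$ is the trait of the ancestor of $u$ at time $s$. For $u\in\V_r$, $N_t^u$ is the number of descendants of $u$ at time $t$ and $Z_t^u$ is the point measure of their traits. The natural filtration is $(\F_t)$. A \emph{grid} is a sequence $0=t_0<t_1<\cdots$ whose gaps are bounded and bounded away from zero. The constant $C$ may change from line to line and may depend on the initial trait.

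\section{The structured branching process}\label{sec:model}
\paragraph*{Traits and divisions.} Traits follow a c\`adl\`ag Markov process on a Polish space $\X$. An individual with trait $x$ at time $t$ divides at rate $B(t,x)$. It is then replaced by at least one child, and the number and traits of the children have a law depending on $(t,x)$. Individuals evolve independently. We set $Z_t=\sum_{u\in\V_t}\delta_{X_t^u}$ and
\[
R_{r,t}f(x)=\E[Z_t(f)\mid Z_r=\delta_x],\qquad m(x,r,t)=R_{r,t}1(x).
\]
We assume that the process does not explode and that $m$ is finite. This includes the binary model of \cite{M}, constructed in \cite{M0}. The process starts from one individual with trait $x_0$, except under $\E_x$, where it starts from $x$. The environment is \emph{$p$-periodic} if the dynamic is invariant under the time shift by $p$, and \emph{constant} if this holds for every $p$.

\paragraph*{The auxiliary process.} As in \cite{M0}, the auxiliary process, or spine, with horizon $t$ is defined by the Many-to-One formula
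\[
\E\Big[\sum_{u\in\V_t}F(X^u_s,r\le s\le t)\,\Big|\,Z_r=\delta_x\Big]=m(x,r,t)\,\E\big[F(Y_s^{(t)},r\le s\le t)\,\big|\,Y_r^{(t)}=x\big].
\]
It is a Markov process with kernels $P^{(t)}_{r,s}f=R_{r,s}(f\,m(\cdot,s,t))/m(\cdot,r,t)$. For $T>0$, $r\le t$ and $F$ defined on the Skorokhod space $\mathbb D([0,T],\X)$, we write
\[
P_{r,t,T}F(x)=\E\big[F(Y^{(t+T)}_{t+s},s\le T)\,\big|\,Y_r^{(t+T)}=x\big].
\]

\paragraph*{Normalization.} Let $\bZ_t=Z_t/m_t$, $\bZ_t^u=Z_t^u/m_t$, $\mu_t=\E\bZ_t$, $\bR_{r,t}=(m_r/m_t)R_{r,t}$ and $g_{r,t}=\bR_{r,t}1$. For $r\le s\le t$, we have
\begin{equation}\label{ident}
\mu_r\bR_{r,s}=\mu_s,\qquad \bR_{r,s}(fg_{s,t})=g_{r,t}P^{(t)}_{r,s}f,\qquad P^{(t)}_{0,s}(x_0,\cdot)=g_{s,t}\mu_s .
\end{equation}
Once a grid is fixed, an integer subscript $n$ stands for the time $t_n$.

\section{Asymptotic behavior of the structured branching process}\label{sec:asymp}
\subsection{Ergodicity of the first moment semigroup}
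\begin{assu}\label{A}
There exist a measurable $V:\X\to\mathbb R_+$, constants $c,d,\alpha>0$ and $R_*>2d/c$, and probability measures $\nu_s$ such that:
\begin{enumerate}
\item $P^{(t)}_{r,s}V\le e^{-c(s-r)}V+\frac dc(1-e^{-c(s-r)})$ for all $r\le s\le t$;
\item $P^{(t)}_{s-1,s}(x,\cdot)\ge\alpha\nu_s$ whenever $1<s\le t$ and $V(x)\le R_*$.
\end{enumerate}
\end{assu}
This follows from Assumption 4 of \cite{M}, the first point being its integrated form \cite[(3.6)]{M}. We first show that it produces a space-time harmonic function. Estimates of this kind appear under other hypotheses in \cite{BCG}.

\begin{prop}\label{prop:erg}
Under Assumption \ref{A}, the limit $h_r=\lim_{t\to\infty}g_{r,t}$ exists in $(0,\infty)$, and $W_t=\bZ_t(h_t)$ is a martingale. On every grid, there exist functions $U_n\ge1$ and constants $C_0\ge1$, $\eta<1$ such that for $n\le l$,
\begin{equation}\label{H}
\begin{gathered}
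0<h_n\le U_n,\qquad \bR_{n,l}h_l=h_n,\qquad \mu_n(h_n)=1,\qquad \mu_n(U_n)\le C_0,\\
|\bR_{n,l}f-\mu_l(f)h_n|\le C_0\eta^{l-n}U_n\quad\text{for all }|f|\le U_l.
\end{gathered}
\end{equation}
\end{prop}

\subsection{A law of large numbers}
Our main result requires nothing beyond Assumption \ref{A} and the growth of the mean.

\begin{thm}\label{th:per}
Suppose that the environment is $p$-periodic, that Assumption \ref{A} holds and that $m_t\to\infty$. Then $\PP(\SSS)>0$. For $\tau\ge0$ and $T>0$, there is a probability measure $\Pi$ on $\mathbb D([0,T],\X)$ such that, for every bounded measurable $F$ and every $x_1\in\X$,
\[
\lim_{n\to\infty}L_{\tau+np,T}(F)=\Pi(F)=\lim_{n\to\infty}P_{0,\tau+np,T}F(x_1)\quad\text{almost surely on }\SSS.
\]
If the environment is constant, $\Pi$ does not depend on $\tau$ or $p$. For bounded continuous $F$, we then have $L_{t,T}(F)\to\Pi(F)$ almost surely on $\SSS$ as $t\to\infty$ in $\mathbb R_+$.
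\end{thm}
The condition $m_t\to\infty$ holds as soon as every individual eventually splits, as is assumed in \cite{M}.

\begin{rem}
In a constant environment, $\SSS$ is an event of local survival. Let $q(x)=\PP_x(\SSS)>0$ and $A_\varepsilon=\{q\ge\varepsilon\}$. By L\'evy's zero-one law, $\SSS$ occurs almost surely if $Z_n(A_\varepsilon)\ge1$ infinitely often. Conversely, for small $\varepsilon$, Theorem \ref{th:per} gives $Z_n(A_\varepsilon)\to\infty$ on $\SSS$. In particular, $\PP(\SSS)=1$ when $\X$ is finite.
\end{rem}

In an arbitrary environment, one has to rule out that the mean is carried by families too large ever to appear. Let
\[
\Lambda(r,t,a)=\E\Big[\sum_{u\in\V_r}\Big(\frac{N_t^u}{m_t}-a\Big)_+\Big].
\]
This quantity is nonincreasing in $r$ and in $a$.
\begin{assu}\label{B}
There exists $\delta>0$ such that $\Lambda(t-k,t,e^{-\delta t})\to0$ as $t\to\infty$, for every $k>0$.
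\end{assu}
It is satisfied, for instance, if $\liminf t^{-1}\log m_t>0$ and the sizes of the families produced in time windows of a given length are uniformly integrable. We will see that it always holds under the hypotheses of Theorem \ref{th:per}.

\begin{thm}\label{th:gen}
Suppose that Assumption \ref{A} holds. Let $T>0$, $x_1\in\X$, and let $F$ be bounded and measurable.
\begin{enumerate}
\item Under Assumption \ref{B}, $\PP(\SSS)>0$ and
\[
\big(L_{t,T}(F)-P_{0,t,T}F(x_1)\big)\mathbf 1_{\SSS}\xrightarrow[t\to\infty]{}0\quad\text{in }\mathbb L_q\text{ for all }q<\infty.
\]
Outside $\SSS$, $N_n/m_n$ almost surely decays exponentially fast.
\item Suppose that, for large $t$, $\Lambda(t-(\log t)^2,t,t^{-3})$ is bounded by a nonincreasing integrable function. Then $W_t$ converges in $\mathbb L_1$ to a variable $W$ with mean one. Along every grid, $N_t/m_t\to W$ almost surely, and \eqref{lln} holds almost surely on $\{W>0\}$.
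\end{enumerate}
\end{thm}

\begin{rem}\label{rem:second}
Assumption 5 of \cite{M} implies the hypotheses of both points. Let $\varphi_s=\sup_{t\ge s}g_{s,t}$, and let $Jf(x)$ be twice the mean of $f(y_0)f(y_1)$, where $y_0,y_1$ are the traits of the two children of $x$. That assumption gives $\mu_s(B(s,\cdot)J\varphi_s)\le D_1e^{\alpha_1s}$ with $0\le\alpha_1<\liminf t^{-1}\log m_t$. By the formula for forks \cite[Proposition 3.6]{M0}, for some $\delta>0$,
\[
\frac1{m_t^2}\E\sum_{u\in\V_r}(N_t^u)^2=\frac1{m_t}+\int_r^t\mu_s\big(B(s,\cdot)Jg_{s,t}\big)\frac{ds}{m_s}\le Ce^{-2\delta r}.
\]
Hence $\Lambda(r,t,a)\le Ca^{-1}e^{-2\delta r}$. The case $r=0$ shows that Assumption 6 follows from Assumption 5.

In the size-structured model of \cite[Section 4]{M}, the total size of the cells is deterministic, so $N_t-1$ is an inhomogeneous Poisson process and $W=1$. Theorem 4.1 of \cite{M} therefore holds as stated, and also almost surely along grids.
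\end{rem}

Theorem \ref{th:per} rests on a discrete-time result, in which individuals may die without offspring. A \emph{characteristic} is a real function $\phi$ of the marked genealogical tree. We write $\phi_u$ for its value on the subtree rooted at $u$, and $\bar\phi(x)=\E_x\phi$.

\begin{thm}\label{th:disc}
Let $(Z_n)$ be a time-homogeneous branching process on a standard Borel space, with mean kernel $R$. Suppose that there exist $\lambda>1$, $\eta<1$, finite functions $0<h\le U$ and a measure $\gamma$ such that $Rh=\lambda h$, $\gamma R=\lambda\gamma$, $\gamma(h)=1$, $\gamma(U)<\infty$ and
\begin{equation}\label{gap}
|\lambda^{-n}R^nf-\gamma(f)h|\le C\eta^nU\quad\text{for all }|f|\le U,\ n\ge0.
\end{equation}
Then the event $\{Z_n(h)^{1/n}\to\lambda\}$ has positive probability. For every characteristic with $\E_x|\phi|\le CU(x)$, almost surely on this event,
\[
\frac1{Z_n(h)}\sum_{u\in\V_n}\phi_u\xrightarrow[n\to\infty]{}\gamma(\bar\phi).
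\]
Moreover, for $|f|\le U$, $\lambda^{-n}Z_n(f)\to\gamma(f)\lim_l\lambda^{-l}Z_l(h)$ almost surely. This last convergence holds in $\mathbb L_1$ if $\E_\gamma[Z_1(h)\log_+Z_1(h)]<\infty$.
\end{thm}
Assumption 1.1 of \cite{BBC} implies \eqref{gap}, by iteration. Thus, on a standard Borel space, their almost sure convergence needs no moment condition, and their $\mathbb L_1$ convergence needs only the condition of Asmussen and Hering.

Without a geometric rate, the ratio limit may fail (Section \ref{ex4}). For countably many types, the convergence normalized by the mean remains true. This is left open in \cite{AD}.

\begin{prop}\label{prop:count}
Let $(Z_n)$ be a time-homogeneous branching process on a countable set, whose mean matrix $R$ is irreducible and aperiodic. Suppose that $Rh=\lambda h$ and $\gamma R=\lambda\gamma$, with $\lambda>1$, $h,\gamma>0$ and $\gamma(h)=1$. Let $W=\lim\lambda^{-n}Z_n(h)$. Then $\sum_xh(x)|\lambda^{-n}Z_n(\{x\})-W\gamma(x)|\to0$ almost surely.
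\end{prop}

\subsection{Proofs}
We use two elementary inequalities. If the variables $\xi_u$ are independent and $|\xi_u|\le\zeta_u$, then clipping them to $[-a,a]$ gives
\begin{equation}\label{clip}
\E\Big|\sum_u(\xi_u-\E\xi_u)\Big|\le\Big(a\sum_u\E\zeta_u\Big)^{1/2}+2\sum_u\E(\zeta_u-a)_+.
\end{equation}
If $\theta>1$, $a_{i+1}\ge\theta a_i>0$ and $y\ge0$, then separating $a_i\le y$ from $a_i>y$ gives
\begin{equation}\label{geo}
\sum_ia_i\big(1\wedge y^2/a_i^2\big)\le\frac{2\theta}{\theta-1}\,y.
\end{equation}
We also use repeatedly that nonnegative variables with bounded means are almost surely eventually smaller than $n^2$, by the Markov inequality and the Borel--Cantelli lemma.

\subsubsection{Proof of Proposition \ref{prop:erg}}
\paragraph*{Step 1.} We recall \cite[Theorem 3.1]{HM}. Let $P$ be a Markov kernel with $PV\le\theta V+K$, $\theta<1$, and $P(x,\cdot)\ge\alpha\nu$ on $\{V\le R_*\}$, where $R_*>2K/(1-\theta)$. Then $P$ contracts the seminorm $\sup_{x\neq y}|f(x)-f(y)|/(2+\beta V(x)+\beta V(y))$ by a factor $\bar\alpha<1$, where $\beta>0$ and $\bar\alpha$ depend only on $\theta,K,R_*,\alpha$.

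As in \cite{M}, we apply this to each unit step, and use the drift condition on an initial step of length at most one. For some $\rho<1$, we obtain
\[
\big|P^{(t)}_{r,s}(x,\cdot)-P^{(t)}_{r,s}(y,\cdot)\big|(1+V)\le C\rho^{2(s-r)}(2+V(x)+V(y)).
\]
Let $v=\sqrt{1+V}$. By the Cauchy--Schwarz inequality, $|P^{(t)}_{r,s}f(x)-P^{(t)}_{r,s}f(y)|\le C\rho^{s-r}(v(x)+v(y))$ for $|f|\le v$. The drift condition and \eqref{ident} give
\begin{equation}\label{mom}
\mu_r(g_{r,t}v^2)\le C.
\end{equation}
Integrating in $y$ against $g_{r,t}\mu_r$, we get for $r\le s\le t$,
\begin{align}
|\bR_{r,s}f-\mu_s(f)g_{r,t}|&\le C\rho^{s-r}v\,g_{r,t}&&\text{if }|f|\le v\,g_{s,t},\label{star}\\
|P_{r,t,T}F-P_{0,t,T}F(x_0)|&\le C\rho^{t-r}v&&\text{if }|F|\le1.\label{path}
\end{align}

\paragraph*{Step 2.} For $s$ larger than some $s_0$ and all $t\ge s$, we have $P^{(t)}_{0,s-1}V(x_0)\le3R_*/4$. The Markov inequality and the minorization give $g_{s,t}\mu_s\ge\alpha\nu_s/4$. This includes the case $t=s$, so $f=1\wedge g_{s,t}$ satisfies $\mu_s(f)\ge\alpha/4$. Apply \eqref{star} to $f$, once with horizon $s$ and once with horizon $t$, and subtract. This yields
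\begin{equation}\label{cauchy}
|g_{r,s}-g_{r,t}|\le C\rho^{s-r}v\,(g_{r,s}+g_{r,t}),\qquad r\le s\le t,
\end{equation}
which extends to $s\le s_0$ by enlarging $C$. Hence $\log g_{r,t}(x)$ is Cauchy as $t\to\infty$, and $h_r$ is well defined. By \eqref{mom} and Fatou's lemma,
\begin{equation}\label{fatou}
\mu_r(|g_{r,s}-h_r|)\le C\rho^{s-r}.
\end{equation}

\paragraph*{Step 3.} Fix a grid and let $w_{n,j}=\rho^{(t_j-t_n)/2}$, which is at most $\eta^{j-n}$ for some $\eta<1$. For a constant $C_1\ge1$, define
\[
U_n=C_1\,v\sum_{j\ge n}w_{n,j}\,g_{n,j}.
\]
This function is finite by Step 2, and $\mu_n(U_n)\le C$ by \eqref{mom}. Summing \eqref{cauchy} over consecutive points of the grid gives
\begin{equation}\label{gh}
|g_{n,j}-h_n|\le Cw_{n,j}U_n/C_1 .
\end{equation}
The case $j=n$ shows that $h_n\le U_n$ if $C_1$ is large enough, which we assume.

A function $|f|\le U_l$ can be written $f=C_1\sum_{j\ge l}w_{l,j}f_j$ with $|f_j|\le v\,g_{l,j}$. By \eqref{star}, \eqref{mom} and \eqref{gh},
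\[
|\bR_{n,l}f-\mu_l(f)h_n|\le C\sum_{j\ge l}w_{l,j}\big(w_{n,l}^2\,v\,g_{n,j}+w_{n,j}U_n\big)\le Cw_{n,l}U_n.
\]
Since $g_{l,j}\le CU_l$, dominated convergence in $\bR_{n,l}g_{l,j}=g_{n,j}$ gives $\bR_{n,l}h_l=h_n$. Then $\mu_n(h_n)=h_0(x_0)=1$. Any two times belong to a common grid, so $W_t$ is a martingale.\qed

\subsubsection{Growth of the population in discrete time}
Consider a discrete-time branching process in varying environment, possibly with deaths. Given constants $m_n>0$, define $\bZ_n$, $\bR_{n,l}$ and $\mu_n$ as in Section \ref{sec:model}. Suppose that \eqref{H} holds and that, for some $\delta>0$ and every $j\ge1$,
\begin{equation}\label{Hp}
\E\sum_{u\in\V_n}\big(\bZ^u_{n+j}(U_{n+j})-e^{-\delta n}\big)_+\xrightarrow[n\to\infty]{}0.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $W_n=\bZ_n(h_n)$ and $\SSS_W=\{n^{-1}\log W_n\to0\}$.
\begin{enumerate}
\item We have $\PP(\SSS_W)>0$, and $\bZ_n(U_n)$ almost surely decays exponentially outside $\SSS_W$. If $U_n\ge1$ and $\mu_n(1)=1$, then $n^{-1}\log\bZ_n(1)\to0$ almost surely on $\SSS_W$.
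\item The sequence $\bZ_n(U_n)/W_n$ is bounded in probability on $\SSS_W$.
\item Fix $j$. For $u\in\V_n$, let $\xi_{n,u}$ be a function of the subtree of $u$ with $|\xi_{n,u}|\le\bZ^u_{n+j}(U_{n+j})$. Then $W_n^{-1}\sum_u(\xi_{n,u}-\E[\xi_{n,u}|\F_n])\to0$ in probability on $\SSS_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_n=e^{-\delta n}$ and
\[
\ell_{n,j}(x)=m_n\E\big[(\bZ_{n+j}(U_{n+j})-a_n)_+\,\big|\,Z_n=\delta_x\big].
\]
By \eqref{H} and \eqref{Hp}, $\ell_{n,j}\le\bR_{n,n+j}U_{n+j}\le2C_0U_n$ and $\mu_n(\ell_{n,j})\to0$. For an integer $k$, put
\[
\beta=\eta^{k/2},\qquad\sigma=14C_0^2\beta,\qquad\delta_1=\min\big(\delta,\tfrac14\log(1/\eta)\big).
\]
We take $k$ so large that $\sigma\le\min(1/2,\eta^{k/4})$ and $e^{-\delta_1k}\le1/4$. Below, $n$ ranges over one residue class modulo $k$. Define
\[
b_n=\beta U_n+2\ell_{n,k},\qquad\chi_n=(h_n-b_n)_+,\qquad G_n=\bZ_n(\chi_n)\le W_n.
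\]
For $n$ at least some $n_0$ in the class, $\mu_n(b_n)\le2C_0\beta$, and so $\mu_n(\chi_n)\ge3/4$.

\emph{Step 1: lower bound.} Let $0\le f\le U_{n+k}$ with $\mu_{n+k}(f)\ge3/4$. By \eqref{H},
\[
\bR_{n,n+k}f-\ell_{n,k}\ge\tfrac34h_n-C_0\beta^2U_n-\ell_{n,k}\ge\tfrac34(h_n-b_n).
\]
Given $\F_n$, the sum $\sum_u\big(\bZ^u_{n+k}(f)\wedge a_n\big)$ has independent terms with values in $[0,a_n]$. Its mean is therefore at least $3G_n/4$, and its variance is at most $a_n$ times its mean. Chebyshev's inequality gives
\begin{equation}\label{cheb}
\PP\big(\bZ_{n+k}(f)<G_n/2\,\big|\,\F_n\big)\le12a_n/G_n.
\end{equation}
Let $\SSS_k$ be the event that $G_{n+k}\ge G_n/2>0$ for all large $n$. Take $f=\chi_{n+k}$ and note that $a_{n+k}\le a_n/4$. If $G_n\ge Aa_n$ at some time $n\ge n_0$, then $G_n/a_n$ at least doubles at each step until the first failure of $G_{n+k}\ge G_n/2$. By \eqref{cheb}, the conditional probability that a failure ever occurs is at most $24/A$. Hence $\{\sup_nG_n/a_n=\infty\}\subset\SSS_k$ almost surely. Since $\E G_n\ge3/4$, the event $\{G_n\ge48a_n\}$ has positive probability for large $n$, and so $\PP(\SSS_k)>0$.

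\emph{Step 2: upper bound.} Using $b_n\le5C_0U_n$ and $h_n\le\chi_n+b_n$ in \eqref{H}, we get
\[
\bR_{n,n+k}b_{n+k}\le2C_0\beta h_n+5C_0^2\beta^2U_n\le\tfrac\sigma2(b_n+\chi_n).
\]
Define the discounted running maximum by $S_{n_0}=1\vee G_{n_0}$ and $S_{n+k}=G_{n+k}\vee\sigma S_n$. Then
\[
\E\big[\bZ_{n+k}(b_{n+k})/S_{n+k}\big]\le\tfrac12\E\big[\bZ_n(b_n)/S_n\big]+\tfrac12 .
\]
As $\beta U_n\le b_n$, it follows that
\begin{equation}\label{tight}
M:=\sup_n\E\big[\bZ_n(U_n)/S_n\big]<\infty.
\end{equation}
On $\SSS_k$, the ratio $S_n/G_n$ is eventually nonincreasing, because $\sigma\le1/2$. So $S_n=O(W_n)$ on $\SSS_k$.

\emph{Step 3: identification of $\SSS_k$.} Outside $\SSS_k$ we have $G_n=O(a_n)$, hence $S_n=O(e^{-\delta_1n})$. By \eqref{tight}, eventually $\bZ_l(U_l)\le l^2S_n$ for $n\le l<n+k$. Thus $\limsup l^{-1}\log\bZ_l(U_l)\le-\delta_1$ outside $\SSS_k$.

On $\SSS_k$, we have $\liminf2^{n/k}W_n>0$. Since eventually $W_n\le n^2W_l$ for $n-k<l\le n$, we get $\liminf l^{-1}\log W_l\ge-(\log2)/k>-\delta_1$.

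Consequently, $\SSS_k=\{\limsup l^{-1}\log W_l>-\delta_1\}$ almost surely, for every large $k$ and every residue class. We let $k\to\infty$ and use that the martingale $W_l$ is almost surely bounded. This shows that the common event is $\SSS_W$.

For the last claim of point 1, take $f=1$ in \eqref{cheb}. By the conditional Borel--Cantelli lemma, $\bZ_{n+k}(1)\ge G_n/2$ eventually on $\SSS_W$, for every large $k$ and every class. Also $\bZ_l(1)\le l^2$ eventually. This proves point 1. Point 2 follows from \eqref{tight}.

\emph{Step 4: fluctuations.} Since $S_n\ge\sigma^iS_{n-ik}$, \eqref{H} and \eqref{tight} give, for $n-ik\ge n_0$,
\[
\E\big[\bZ_n(\ell_{n,j})/S_n\big]\le\sigma^{-i}M\big(\mu_n(\ell_{n,j})+2C_0^2\beta^{2i}\big).
\]
We have $\beta^2<\sigma$. Letting $n\to\infty$ and then $i\to\infty$, we see that the left-hand side tends to zero. By \eqref{clip}, the conditional $\mathbb L_1$ norm of the sum in point 3 is at most
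\[
\big(2C_0a_n\bZ_n(U_n)\big)^{1/2}+2\bZ_n(\ell_{n,j}).
\]
On $\SSS_W$ we have $a_n/S_n\to0$ and $S_n=O(W_n)$. This bound, divided by $W_n$, thus tends to zero in probability on $\SSS_W$. The conditional Markov inequality concludes the proof.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:gen}}
We may assume that $|F|\le1$ and, by \eqref{path}, that $x_1=x_0$. Write $\hat F_t=P_{0,t,T}F(x_0)$ and $\Xi_t(F)=m_{t+T}^{-1}\sum_{u\in\V_{t+T}}F(X^u_{t+\cdot})$. For $r\le t$, the Many-to-One formula gives
\begin{equation}\label{cond}
\E[\Xi_t(F)\mid\F_r]=\bZ_r\big(g_{r,t+T}P_{r,t,T}F\big).
\end{equation}

\paragraph*{Step 1: Assumption \ref{B} implies \eqref{Hp} on every grid.} Let $l=n+j$ and $A,I\ge1$. From $v\le A+v^2/A$ and \eqref{mom}, we obtain
\[
U_l\le C_1A\sum_{i=l}^{l+I}g_{l,i}+e_l,\qquad e_l\ge0,\quad \mu_l(e_l)\le C(A^{-1}+\eta^I).
\]
Moreover, $\bZ^u_l(g_{l,i})=\E[N^u_i/m_i\mid\F_l]$. By Jensen's inequality, with $a=e^{-\delta t_n}$,
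\[
\E\sum_{u\in\V_n}\big(\bZ^u_l(U_l)-C_1A(I+1)a\big)_+\le C_1A\sum_{i=l}^{l+I}\Lambda(t_n,t_i,a)+C(A^{-1}+\eta^I).
\]
Let $n\to\infty$, and then $A,I\to\infty$. This proves \eqref{Hp} with any exponent smaller than $\delta$ times the infimum of the gaps.

\paragraph*{Step 2: proof of point 1.} On the integer grid, Lemma \ref{lem:growth} shows that $\SSS_W=\SSS$ almost surely, that $\PP(\SSS)>0$, and that $N_n/m_n$ decays exponentially outside $\SSS$. The event $\SSS_W$ does not depend on the grid. Indeed, if $(t_i')$ is another grid and $t_n\le t'_i<t_{n+1}$, then eventually $W_{t'_i}\le i^2W_{t_n}$ and $W_{t_{n+1}}\le i^2W_{t'_i}$.

Every sequence tending to infinity has a subsequence contained in a grid. It is therefore enough to prove convergence in probability on $\SSS$ when $t+T=t_l$ runs through a grid. Take $n=l-j$, with $j$ fixed and so large that $t_n\le t$. By \eqref{path} and \eqref{gh},
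\[
|g_{n,l}P_{t_n,t,T}F-\hat F_th_n|\le C\eta^jU_n.
\]
Together with \eqref{cond} and point 3 of Lemma \ref{lem:growth}, this gives, on $\SSS$,
\[
\big|\Xi_t(F)/W_n-\hat F_t\big|\le C\eta^j\,\bZ_n(U_n)/W_n+o_{\PP}(1).
\]
The same holds for $F=1$, and $L_{t,T}(F)=\Xi_t(F)/\Xi_t(1)$. We let $l\to\infty$ and then $j\to\infty$, using point 2 of the lemma. The variables are bounded, so they also converge in $\mathbb L_q$.

\paragraph*{Step 3: proof of point 2.} Combining \eqref{cond}, \eqref{clip}, \eqref{path}, \eqref{mom} and \eqref{fatou}, we have
\begin{equation}\label{L1}
\E|\Xi_t(F)-W_r\hat F_t|\le C\rho^{t-r}+\sqrt a+2\Lambda(r,t+T,a).
\end{equation}
Let $r(s)=s-(\log s)^2$, and choose $r=r(t+T)$ and $a=(t+T)^{-3}$. The right-hand side of \eqref{L1} is then summable along every grid.

In particular, $\sum_n\E|N_n/m_n-W_{r(n)}|<\infty$. For large $n$ we have $r(n)\le r(n+1)\le n$. Conditioning on $\F_{r(n+1)}$ and using \eqref{fatou} gives $\sum_n\E|W_{r(n+1)}-W_{r(n)}|<\infty$. So the martingale converges in $\mathbb L_1$ to some $W$ with $\E W=1$, and almost surely along every increasing sequence tending to infinity. By \eqref{L1}, $\Xi_t(F)-W\hat F_t\to0$ almost surely whenever $t$, or $t+T$, runs through a grid. The result follows by comparison with the case $F=1$.\qed

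\subsubsection{Proof of Theorem \ref{th:disc}}
\paragraph*{Step 1: preliminaries.} Take $m_n=\lambda^nh(x_0)$. By \eqref{gap}, $|\mu_n(f)-\gamma(f)|\le C\eta^n$ for $|f|\le U$, and \eqref{H} follows. For $\delta<\log\lambda$, the left-hand side of \eqref{Hp} equals $\lambda^{-j}\mu_n(f_n)$, where
\[
f_n(x)=\E_x\big(Z_j(U)-e^{-\delta n}m_{n+j}\big)_+\le CU(x)
\]
decreases to zero. So Lemma \ref{lem:growth} applies. The event $\{Z_n(h)^{1/n}\to\lambda\}$ has positive probability, and $\lambda^{-n}Z_n(U)\to0$ outside it.

A sum of characteristics over generation $nk+i$ is a sum of characteristics over generation $nk$, whose $\gamma$-mean is multiplied by $\lambda^i$. We may therefore replace $R$ by a large power $R^k$, and assume that $\lambda\ge4$ and that
\begin{equation}\label{eight}
|\lambda^{-j}R^jf-\gamma(f)h|\le8^{-j}U\quad\text{for }|f|\le U,\ j\ge1.
\end{equation}
Let $\theta=\lambda/2$, and let $K$ be the positive part of the signed kernel $R-\lambda h\otimes\gamma$. It is a kernel because the space is standard Borel. It satisfies
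\[
R\le K+\lambda h\otimes\gamma,\qquad KU\le\tfrac\theta4U.
\]
We now define $S_0=Z_0(h)$ and $S_{n+1}=Z_{n+1}(h)\vee\theta S_n$.

\paragraph*{Step 2: the key estimate.} Let $\phi\ge0$ with $\bar\phi\le U$, and set $\psi(x,a)=\E_x[1\wedge\phi^2/a^2]$. We claim that
\begin{equation}\label{key}
\E\sum_nZ_n\big(\psi(\cdot,S_n)\big)<\infty.
\end{equation}
The function $\psi$ is nonincreasing in $a$. Since $S_{n+1}\ge\theta S_n$ and $Z_n(h)\le S_n$,
\[
\E Z_{n+1}\big(\psi(\cdot,S_{n+1})\big)\le\E Z_n\big(R\psi(\cdot,\theta S_n)\big)\le\E Z_n\big(K\psi(\cdot,\theta S_n)\big)+\lambda\E\big[S_n\,\gamma\psi(\cdot,\theta S_n)\big].
\]
The function $K\psi(\cdot,\theta a)$ is again nonincreasing in $a$, so we can iterate:
\[
\E Z_n\big(\psi(\cdot,S_n)\big)\le K^n\psi(\cdot,\theta^nS_0)(x_0)+\lambda\sum_{i+j=n-1}\E\big[S_i\,\gamma K^j\psi(\cdot,\theta^{j+1}S_i)\big].
\]
As $\psi(x,a)\le U(x)/a$, the first term is at most $4^{-n}U(x_0)/S_0$. For the second one, we apply \eqref{geo} pathwise to the sequence $a_i=\theta^{j+1}S_i$, which gives
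\[
\sum_iS_i\,\psi(x,\theta^{j+1}S_i)\le4\theta^{-j-1}U(x).
\]
The sum over $n$ of the second terms is therefore at most $8\gamma(U)\sum_j4^{-j}$. This proves \eqref{key}.

Given $\F_n$, the quantity $Z_n(\psi(\cdot,S_n))$ bounds the probability that $\phi_u>S_n$ for some $u\in\V_n$. It also bounds the variance of $S_n^{-1}\sum_u(\phi_u\wedge S_n)$. Let $\bar\phi_a(x)=\E_x[\phi\wedge a]$. By \eqref{key} and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{trunc}
\sum_{u\in\V_n}\phi_u=Z_n(\bar\phi_{S_n})+o(S_n)\le Z_n(\bar\phi)+o(S_n).
\end{equation}
By scaling, this holds whenever $\phi\ge0$ and $\bar\phi\le CU$.

\paragraph*{Step 3: removing the truncation.} Take $\phi=Z_1(U)$ in \eqref{trunc}. Since $RU\le\frac\theta4U+2\theta\gamma(U)h$,
\[
\frac{Z_{n+1}(U)}{S_{n+1}}\le\frac14\,\frac{Z_n(U)}{S_n}+2\gamma(U)+o(1).
\]
Hence $\limsup Z_n(U)/S_n\le3\gamma(U)$. Next take $\phi=Z_j(f)$ with $0\le f\le U$. By \eqref{eight} and $S_{n+j}\ge\theta^jS_n$,
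\[
\limsup_{n\to\infty}Z_n(f)/S_n\le2^j\gamma(f)+3\gamma(U)4^{-j}.
\]
Return to a general $\phi\ge0$ with $\bar\phi\le U$, and apply this bound to $f=\bar\phi-\bar\phi_A$. Let $A\to\infty$ through the integers, and then $j\to\infty$. Since $S_n\to\infty$, we find that $Z_n(\bar\phi-\bar\phi_{S_n})=o(S_n)$. By linearity, every characteristic with $\E_x|\phi|\le CU(x)$ satisfies
\begin{equation}\label{full}
\sum_{u\in\V_n}\phi_u=Z_n(\bar\phi)+o(S_n)\quad\text{almost surely.}
\end{equation}

\paragraph*{Step 4: conclusion.} In particular, $Z_{n+1}(h)=\lambda Z_n(h)+o(S_n)$. On $\{Z_n(h)^{1/n}\to\lambda\}$, we have $S_n=Z_n(h)$ infinitely often, since otherwise $Z_n(h)=O(\theta^n)$. For large $n$, the equality $S_n=Z_n(h)$ implies $Z_{n+1}(h)\ge\theta S_n$, that is, $S_{n+1}=Z_{n+1}(h)$. So $S_n=Z_n(h)$ eventually, and $Z_{n+1}(h)/Z_n(h)\to\lambda$. For $|f|\le U$, \eqref{full} with $\phi=Z_j(f)$ and \eqref{eight} now give
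\[
\limsup_{n\to\infty}\big|Z_n(f)/Z_n(h)-\gamma(f)\big|\le3\gamma(U)8^{-j}.
\]
Letting $j\to\infty$ and using \eqref{full} once more proves the ratio limit. With Step 1, it implies the almost sure convergence of $\lambda^{-n}Z_n(f)$.

Finally, return to the original process and let $f_n(x)=\E_x(Z_1(h)-\lambda^{n/2})_+\le\lambda h(x)$. By \eqref{clip},
\[
\E|W_{n+1}-W_n|\le C\big(\lambda^{-n/4}+\gamma(f_n)+\eta^n\big).
\]
This is summable under the $L\log L$ condition, so $W_n$ converges in $\mathbb L_1$. Scheff\'e's lemma, applied to $f_+$ and $f_-$, gives the last claim.\qed

\subsubsection{Proof of Theorem \ref{th:per}}
\paragraph*{Step 1: eigenelements.} We use the grid $t_n=np$ and the kernel $R=R_{0,p}$. By periodicity, $g_{n,l}(x_0)=m_nm_{l-n}/m_l$. By \eqref{gh} with $n=1$, $m_l/m_{l-1}$ converges exponentially fast to some $\lambda\in(0,\infty)$. Hence $m_l\lambda^{-l}$ converges exponentially fast to some $\zeta\in(0,\infty)$, and $\lambda>1$ because $m_l\to\infty$. It follows that $h_n=m_n\lambda^{-n}h_0$ and $C^{-1}U_0\le U_n\le CU_0$.

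We have $\bR_{n,l}f(x_0)=g_{n,l}(x_0)\mu_{l-n}(f)$. So \eqref{H} and \eqref{gh} give $|\mu_{l-n}(f)-\mu_l(f)|\le C\eta^{l-n}$ for $|f|\le U_0$. Thus $\mu_l$ converges exponentially fast, uniformly over such $f$, to a probability measure $\gamma$. Now \eqref{H} with $n=0$ yields \eqref{gap}, with $h=\zeta h_0$, $U=(1\vee\zeta)U_0$ and some $\eta<1$. The identities $Rh=\lambda h$, $\gamma R=\lambda\gamma$ and $\gamma(h)=1$ follow from $\bR_{0,1}h_1=h_0$, $\mu_l\bR_{l,l+1}=\mu_{l+1}$ and $\mu_l(h_l)=1$.

\paragraph*{Step 2: convergence along periods.} Since $N_t$ is nondecreasing, $m(\cdot,0,s)$ is bounded by a multiple of $U$ for each $s$. Given $k>0$, let $n=\lfloor(t-k)/p\rfloor$ and $s=k+p$. Then
\[
\Lambda(t-k,t,e^{-\delta t})\le\int\E_x(N_s-e^{-\delta t}m_t)_+\,\mu_n(dx).
\]
For $\delta<(\log\lambda)/p$, this tends to zero by Step 1 and dominated convergence. So Assumption \ref{B} holds, and the proof of Theorem \ref{th:gen} identifies $\SSS$ with the event of Theorem \ref{th:disc}. We apply the latter theorem to the characteristics
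\[
\phi=\sum_{u\in\V_{\tau+T}}F(X^u_{\tau+\cdot})\qquad\text{and}\qquad\phi'=N_{\tau+T}.
\]
Almost surely on $\SSS$, we obtain $L_{\tau+np,T}(F)\to\Pi(F):=\gamma(\bar\phi)/\gamma(\bar\phi')$. By \eqref{gap}, $P_{0,\tau+np,T}F(x_1)=R^n\bar\phi(x_1)/R^n\bar\phi'(x_1)$ has the same limit.

\paragraph*{Step 3: constant environment.} Evaluating \eqref{star} at $x_0$ with $t=s$ gives $\|\mu_{s-r}-\mu_s\|_{TV}\le C\rho^{s-r}$ for all real $r\le s$. So $\gamma$ does not depend on $p$, and $\gamma R_{0,s}=\lambda_s\gamma$ for all $s$, with $\lambda_s\ge1$. Therefore $\Pi$ does not depend on $\tau$ or $p$.

Let $\jmath(s)$ be the $\E_\gamma$-mean number of $u\in\V_s$ whose ancestral trajectory has a jump larger than $\varepsilon$ at time $s$. Then $\jmath(T+s)=\lambda_s\jmath(T)\ge\jmath(T)$. On the other hand, $\jmath(T+s)\to0$ as $s\downarrow0$, by right-continuity and domination by $N_{T+1}$. So, $\PP_\gamma$-almost surely, no trajectory jumps at time $T$.

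Let $F\ge0$ be bounded and continuous. For $\omega\in\mathbb D([0,T+p],\X)$, set $F^p(\omega)=\sup_{s\le p}F(\omega_{s+r},r\le T)$. The shifted path is continuous in $s$ except where $s$ or $s+T$ is a jump time, so $F^p$ is measurable. Every individual has at least one descendant at all later times. Hence, for $np\le t\le(n+1)p$,
\[
L_{t,T}(F)\le\frac1{N_{np+T}}\sum_{u\in\V_{np+T+p}}F^p(X^u_{np+\cdot}).
\]
By Theorem \ref{th:disc}, almost surely on $\SSS$,
\[
\limsup_{t\to\infty}L_{t,T}(F)\le\frac1{\E_\gamma N_T}\,\E_\gamma\sum_{u\in\V_{T+p}}F^p(X^u).
\]
Let $p\downarrow0$ along a sequence. We have $\V_{T+p}=\V_T$ for small $p$, and there is no jump at $T$. By dominated convergence, the right-hand side tends to $\Pi(F)$. The same bound for $\|F\|_\infty-F$ completes the proof.\qed

\subsubsection{Proof of Proposition \ref{prop:count}}
We cut the tree at the visits to the initial type, a classical reduction to a single-type process (see for instance \cite{IM}). Normalize $h(x_0)=1$, and call an individual of type $x_0$ a \emph{root}. The sequence $b_n=\lambda^{-n}Z_n(\{x_0\})\le\lambda^{-n}Z_n(h)$ is almost surely bounded, and $\E b_n\le1$.

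Fix $0\le f\le h$. For a root $u$ and $k\ge1$, let $\phi_u(k)$ be the sum of $f$ over its descendants $k$ generations later that have no root strictly between them and $u$. Then $Z_n(f)$ is the sum of the $\phi_u(n-|u|)$ over the roots $u$ of generation $|u|<n$. Let $c_k(f)=\lambda^{-k}\E\phi(k)$. The Markov chain with transitions $R(x,y)h(y)/(\lambda h(x))$ has invariant law $h\gamma$. The sequence $c_k(\mathbf 1_{x_0})$ is the aperiodic law of its return time to $x_0$, and the cycle formula gives $\sum_kc_k(f)=\gamma(f)/\gamma(x_0)$. By \eqref{geo},
\[
\sum_n\sum_{k\le n}\lambda^{n-k}\,\E\big[1\wedge\phi(k)^2\lambda^{-2n}\big]\le C\sum_kc_k(f)<\infty.
\]
For fixed $n$, the variables $\phi_u(n-|u|)\wedge\lambda^n$, once centered, are orthogonal. Indeed, if $u\ne u'$ are roots and $|u|\le|u'|$, then $\phi_u$ does not depend on the strict descendants of $u'$. As for \eqref{trunc}, and then by dominated convergence, we get almost surely
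\begin{equation}\label{renew}
\lambda^{-n}Z_n(f)=\sum_{k=1}^nb_{n-k}\,\lambda^{-k}\E[\phi(k)\wedge\lambda^n]+o(1)=\sum_{k=1}^nb_{n-k}\,c_k(f)+o(1).
\end{equation}
Take $f=\mathbf 1_{x_0}$. Every limit point of $(b_{n+j})_{j\in\mathbb Z}$ is a bounded solution of $y_j=\sum_kc_k(\mathbf 1_{x_0})y_{j-k}$. Such a solution is constant, by the Choquet--Deny lemma \cite[Section XI.2]{F}. The choice $f=h$ in \eqref{renew} identifies the constant as $W\gamma(x_0)$. So $b_n\to W\gamma(x_0)$, and \eqref{renew} gives $\lambda^{-n}Z_n(f)\to W\gamma(f)$. We conclude by Scheff\'e's lemma.\qed

\section{Sharpness of the assumptions: four counterexamples}\label{sec:ex}
\subsection{The convergence can fail outside $\SSS$}
The proof of \cite[Corollary 3.4]{M} controls the probability that $N_t/m_t$ is small by the Paley--Zygmund inequality, but the resulting bound does not tend to zero. The following binary model shows that the statement itself needs a restriction. Theorem 3.3 of \cite{M}, where the sum is normalized by the mean, is not concerned.

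Let $\theta=1/5$. There are three traits, labeled $1,2,3$ and realized as points of $[-2,-1]$, so that the traits of two children add up to at most that of their parent. During life, traits $1$ and $2$ are exchanged at rate one.
\begin{itemize}
\item Trait $1$ divides at rate $\theta/2$ into two children with trait $1$.
\item Trait $2$ divides at rate $e^{-\theta t}$ into two children with trait $3$.
\item Trait $3$ divides at rate $e^{\theta t}$ into two children with independent traits, uniform on $\{2,3\}$.
\end{itemize}
Assumptions 1--3 of \cite{M} are immediate. With $D_t=\operatorname{diag}(1,1,e^{\theta t})$, we have $R_{r,s}=D_r\Phi_{r,s}D_s^{-1}$, where $\Phi_{r,r}$ is the identity and
\[
\partial_s\Phi_{r,s}=\Phi_{r,s}\begin{pmatrix}\theta/2-1&1&0\\1&-1-e^{-\theta s}&2\\0&1&\theta\end{pmatrix}.
\]
This matrix is irreducible, bounded in $s$, and has constant off-diagonal entries. So the entries of $\Phi_{r,s}$ lie between two positive constants depending only on $s-r>0$.

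Write $m(\cdot,s,t)=D_sw$, where $w=\Phi_{s,t}D_t^{-1}\mathbf 1$. We have $\min_zm(z,s,t)\ge C^{-1}\max w$. For $t-s\le1$, this holds because $m\ge1$ and $w$ is bounded. For $t-s\ge1$, it holds because the entries of $w$ are comparable. In particular $w(1)\ge C^{-1}\max w$, so that
\[
P^{(t)}_{r,s}(x,\{1\})=\frac{\Phi_{r,s}(x,1)w(1)}{\Phi_{r,s}w(x)}
\]
is bounded below by a positive function of $s-r$. This is Assumption 4, with $V=0$.

The same inequality gives $\varphi_s\le Ce^{\theta s}$ in the notation of Remark \ref{rem:second}, for any initial trait. Hence $BJ\varphi_s\le Ce^{3\theta s}$. The exponential growth rate of $m$ is at least the largest eigenvalue $\sqrt3-1$ of $\left(\begin{smallmatrix}-2&2\\1&0\end{smallmatrix}\right)$, which exceeds $3\theta$. So Assumption 5 holds, and Assumption 6 with it.

Start from trait $1$, and let $F$ be the indicator that the trajectory begins with trait $3$. For $t\ge1$, $P_{0,t,1}F$ is bounded below by a positive constant, since the entries of $\Phi_{t-1,t}$ and $\Phi_{t,t+1}$ are bounded above and below. However, if the divisions of trait $2$ are suppressed, the mean population size is at most $e^{\theta t/2}$. By Jensen's inequality, no such division ever occurs with probability at least $\exp(-\int_0^\infty e^{-\theta t/2}dt)>0$. On this event, $L_{t,1}(F)=0$ for all $t$, and \eqref{lln} fails.

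\subsection{The exponential scale in Assumption \ref{B} cannot be relaxed}\label{ex2}
From now on, giving birth means being replaced by oneself and the newborns. Let $\X=\{0,1\}$ and $x_0=0$, with traits constant during life. Each individual gives birth at rate one to a child with trait $0$. For each $j\ge1$, it also gives birth at rate $\kappa_j(t)/j$ to a litter of $j$ children with trait $1$. We assume that $\kappa=\sum_j\kappa_j$ is bounded.

Then $m(x,r,t)=\exp\int_r^t(1+\kappa)$. The auxiliary process jumps to $0$ at rate one and to $1$ at rate $\kappa(t)$, so Assumption \ref{A} holds with $V=0$ and $\nu_s=\delta_0$. If the litters larger than $I\ge1$ are suppressed, a family produced in a window of length $k$ has second moment at most $C_kI$. Bounding the remaining descendants in mean, we get
\begin{equation}\label{lam}
\Lambda(t-k,t,a)\le\frac{C_kI}{a\,m_t}+\int_{t-k}^t\sum_{j>I}\kappa_j(s)\,ds.
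\end{equation}

Let $a(t)=e^{-o(t)}$ be given. Choose $\epsilon(t)\in(0,1]$ tending to zero so slowly that $t^2\exp(-\int_0^t\epsilon)=o(a(t))$. We use two kinds of litters: size $I(t)=\lceil(1+t)^2e^{2t}\rceil$ with weight $\kappa_j=1$, and size $\lceil e^{4t}\rceil$ with weight $\kappa_j=\epsilon(t)$. By \eqref{lam}, $\Lambda(t-k,t,a(t))\to0$ for every $k$.

Since $m_t\le e^{3t}$, the expected number of litters of the second kind is finite. Without them, an individual has at most $e^{2t}$ descendants at time $t$ on average, so its progeny contains finitely many litters of the first kind. Hence only finitely many individuals ever have trait $1$. Their proportion tends to $0$ almost surely, whereas the auxiliary process is at $1$ with probability tending to $1/2$. Thus $e^{-\delta t}$ cannot be replaced by any subexponential function. In particular, Assumption \ref{A} and exponential growth are not enough in an arbitrary environment.

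\subsection{Assumptions \ref{A} and \ref{B} do not give almost sure convergence}
In the model of Section \ref{ex2}, take instead $\kappa_j(t)=1/(t\log t)$ for $t\ge3$ and $j\in\{2^i:0\le i\le3t\}$, and $\kappa_j(t)=0$ otherwise. Then $\kappa\le4$ and $\kappa(t)\to0$. Assumption \ref{B} follows from \eqref{lam} with $I=1$. We have $m_t=e^{t+o(t)}$, and $N_t$ dominates a Yule process of rate one, so $\PP(\SSS)=1$. The auxiliary process is at $1$ with probability tending to zero.

Almost surely, $N_t\le2^{3t-1}$ for large $t$. Litters with size in $[N_t,2N_t)$ then occur in the population at total rate at least $1/(2t\log t)$, which is not integrable. So the proportion of trait $1$ is at least $1/2$ at arbitrarily large times. After each such time, with conditional probability at least $1/2$, the population is multiplied by at most $2e^5$ before the next integer time. The proportion of trait $1$ is therefore at least $e^{-5}/4$ at infinitely many integer times, almost surely.

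\subsection{Geometric ergodicity cannot be weakened}\label{ex4}
Let $b:\mathbb R_+\to(0,1/2]$ be continuous and nonincreasing, with limit zero, and suppose that $q(t)=\exp(-\int_0^tb)$ is integrable. Given any function of the form $e^{-o(t)}$, one can choose $b$ so that $q$ is eventually smaller than it. Let $\xi$ be a nonnegative integer-valued variable with mean one, whose tail is so heavy that $\epsilon(t)=\E[\xi;\xi>e^t]$ satisfies $\epsilon(t)/b(t)\to\infty$.

Traits belong to $\mathbb R_+$ and increase at unit speed. An individual with trait $x$ gives birth at rate $b(x)$ to a child with trait $0$. At rate $1-b(x)$, it gives birth to children with trait $x$. Their number is one if $x>1$, and an independent copy of $\xi$ if $x\le1$.

The environment is constant and $m(x,r,t)=e^{t-r}$. Assumption \ref{B} holds, because family sizes are dominated by those of a single-type process with finite mean. The auxiliary process increases at unit speed and jumps to $0$ at rate $b(x)$. Its invariant law $\pi$ has density proportional to $q$. Two copies started below $z$ can be made to jump together at rate at least $b(z+s)$ at time $s$. So their laws at time $t$ are within $q(t)/q(z)$ in total variation.

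After time one, the individuals with trait $x_0+t$ form a Yule process with rate $1-b(x_0+t)\ge1-b(t)$. Hence, almost surely,
\begin{equation}\label{low}
\log N_t\ge t-\int_0^tb(s)\,ds-O(1),
\end{equation}
and $\PP(\SSS)=1$.

Let $f_t$ be the proportion of individuals with trait at most one. Call a litter born at time $t$ \emph{large} if its size exceeds $e^t$. The expected number of large litters is at most $\int_0^\infty e^t\PP(\xi>e^t)dt\le1$. Let $\tilde N_t$ be the product of the ratios $N_s/N_{s-}$ over the other births up to time $t$. Then $N_t/\tilde N_t$ is eventually constant. The conditional growth rate of $\tilde N_t$ is at most $1-\epsilon(t)f_t/2$, so
\[
\tilde N_t\exp\Big(-t+\frac12\int_0^t\epsilon(s)f_s\,ds\Big)
\]
is a nonnegative local supermartingale. It is almost surely bounded. Comparing with \eqref{low}, we find
\[
\int_0^t\epsilon(s)f_s\,ds\le2\int_0^tb(s)\,ds+O(1)=o\Big(\int_0^t\epsilon(s)\,ds\Big)\quad\text{almost surely.}
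\]
By bounded convergence, $\liminf\E f_t=0$, while $\pi([0,1])>0$. So \eqref{lln} fails on $\SSS$, even in probability. No subgeometric rate of ergodicity can replace the geometric one in Theorems \ref{th:per} and \ref{th:gen}.

\end{document}
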